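\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[1]{\langle #1\rangle}

\title{A short proof of the FKN theorem on high-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Friedgut--Kalai--Naor (FKN) theorem for high-dimensional expanders, due to Dikstein, Dinur, Filmus and Harsha. The original proof combines an agreement theorem with the FKN theorem on the slice, which in turn rests on the FKN theorem on the cube. Our proof uses none of these results. It consists of second moment calculations and the Cauchy--Schwarz inequality.

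The proof also needs weaker hypotheses. For functions on $k$-faces, it suffices that the complex has dimension $2k+1$, rather than more than $4k^2$, and that its $1$-skeleton is a two-sided $\frac1{3k}$-expander. No other link is required to expand, and all constants are absolute.
\end{abstract}

\section{Introduction}

A recurring theme in Boolean function analysis is that Boolean functions close to low degree are highly structured. The basic example is the theorem of Friedgut, Kalai and Naor~\cite{FKN}: on the cube, a Boolean function that is nearly linear nearly depends on a single coordinate. Analogs are known for the slice~\cite{Filmus16}, the symmetric group~\cite{Filmus21} and the binary Grassmann scheme~\cite{FLM}. Dikstein, Dinur, Filmus and Harsha~\cite{DDFH} proved an analog for high-dimensional expanders, which can be far sparser than any of these domains.

\smallskip
\emph{Our aim is to prove their theorem from first principles.}
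\smallskip

Let $X$ be a weighted pure simplicial complex, and let $X(k)$ be the set of its faces of size $k+1$. A function $f\colon X(k)\to\R$ has \emph{degree~$1$} if $f(s)=\sum_{v\in s}a(v)$ for some coefficients $a\colon X(0)\to\R$. Constant functions are included, since all faces in $X(k)$ have the same size. The remaining definitions appear in Section~\ref{sec:setup}.

\subsection{The FKN theorem}

The main theorem of~\cite{DDFH} reads as follows.

\begin{theorem}[{\cite[Theorem~8.3]{DDFH}}]\label{thm:ddfh}
Suppose that $X$ is a $\lambda$-two-sided link expander of dimension $d>4k^2$, with $\lambda<1/d$. If $F\colon X(k)\to\{0,1\}$ satisfies $\E[(F-f)^2]<\eps$ for some $f$ of degree~$1$, then $\Pr[F\ne g]=O_\lambda(\eps)$ for some $g$ of degree~$1$ whose coefficients lie in $\{0,1,\frac1{k+1},\frac1{k+1}-1\}$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}[FKN theorem from expansion of the $1$-skeleton]\label{thm:main}
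Let $k\ge1$, and let $X$ be a complex of dimension $d\ge 2k+1$ whose $1$-skeleton is a two-sided $\frac1{3k}$-expander. If $F\colon X(k)\to\{0,1\}$ satisfies $\E[(F-f)^2]\le\eps$ for some $f$ of degree~$1$, then there is a set $I\subseteq X(0)$ such that one of the functions $g(s)=|s\cap I|$ and $g(s)=1-|s\cap I|$ satisfies
\[
 \Pr[F\ne g]\le\E[(F-g)^2]=O(\eps).
\]
The hidden constant is absolute.
\end{theorem}

This contains Theorem~\ref{thm:ddfh}, which is trivial for $k=0$. Indeed, for $k\ge1$ its hypotheses give $d\ge2k+1$ and $\lambda<\frac1{3k}$, the $1$-skeleton is the link graph of the empty face, and the two functions above have coefficients $1_I$ and $\frac1{k+1}-1_I$. The version for $\gamma$-HDXs~\cite[Corollary~8.4]{DDFH} follows in the same way, since the $1$-skeleton of a $\gamma$-HDX is a $\gamma$-expander by definition.

\subsection{Earlier work}

The proof in~\cite{DDFH}, modeled on work of Dinur, Filmus and Harsha~\cite{DFH}, has three layers. At the bottom is the FKN theorem on the cube. Filmus~\cite{Filmus16} transfers it to the slice, using random subcubes and estimates for hypergeometric distributions. The slice theorem is then applied inside every $2k$-face and every $4k$-face of $X$, and the resulting local dictators are glued together using the agreement theorem of Dinur and Kaufman~\cite{DK}.

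Some of these ingredients have other proofs. Jendrej, Oleszkiewicz and Wojtaszczyk~\cite{JOW} gave an elementary proof of the cube theorem. Dikstein and Dinur~\cite{DD} strengthened the agreement theorem, and Kaufman and Pham~\cite{KP} recently found a short proof of a very general version. Substituting these leaves the three layers in place, and we know of no earlier proof of Theorem~\ref{thm:ddfh} that avoids them. A separate line of work develops hypercontractivity and KKL-type theorems on high-dimensional expanders~\cite{BHKL,GLL,Hopkins}. We do not use these tools either.

\subsection{Rounding the coefficients}

We round the coefficients of $f$ directly, first to integers and then to $\{0,1\}$. This outline, including the use of a variance formula to add up the rounding errors, comes from the work of Filmus on the slice and the symmetric group~\cite{Filmus16,Filmus21}. Our contribution is to carry out each of the two steps by a single identity.

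In the first step we need the coefficients to be constant modulo~$1$, up to a mean square error of $O(\eps/k)$. The difficulty is the factor $1/k$, which Filmus obtains from the cube theorem. We observe instead that $Z=\exp(2\pi\sqrt{-1}\,f)$ is close to~$1$, and that its expectation is unchanged when a vertex of the face is swapped for a new one. Averaging over all swaps produces the factor $1/k$. Characteristic functions are the classical way to detect integrality, and the swap is an exchangeable pair in the sense of Stein~\cite{Stein}.

In the second step we use the polynomial $x(x-1)$, which vanishes on $\{0,1\}$ and is positive on all other integers. Applied to a sum of integer coefficients, its expectation is small on $k$-faces and non-negative on $(2k+1)$-faces. A linear combination of these two facts shows that it is $O(\eps/k)$ on vertices. The same polynomial is used to classify exactly Boolean degree~$1$ functions in~\cite[Section~7]{DDFH}, and its non-negativity on integer sums is the principle behind hypermetric inequalities~\cite{DL}.

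\subsection*{Paper organization}

Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:integer} and~\ref{sec:boolean} contain the two rounding steps, and complete the proof of Theorem~\ref{thm:main}. The rest is supplementary. Section~\ref{sec:top} treats functions on the top faces, the setting of the informal statement~\cite[Theorem~1.7]{DDFH}. Appendix~\ref{sec:other} gives brief proofs of the equivalence and decomposition theorems of~\cite{DDFH} for simplicial complexes.

\section{Basic setup}\label{sec:setup}

Let $X$ be a finite pure $d$-dimensional simplicial complex, with a fully supported distribution on $X(d)$. Sample a top face and list its vertices in uniformly random order as $v_1,\dots,v_{d+1}$. The distribution $\Pi_{j-1}$ on $X(j-1)$ is that of $\{v_1,\dots,v_j\}$. By symmetry, the vertices in \emph{any} $j$ distinct positions form a face with this distribution. We view functions on faces as random variables.

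For a complex random variable $Y$, write
\[
 \norm Y=(\E|Y|^2)^{1/2},\qquad \sigma(Y)=\norm{Y-\E Y}=\min_{c\in\CC}\norm{Y-c}.
\]
Both satisfy the triangle inequality. If $Y$ is integer-valued then $\Pr[Y\ne0]\le\norm Y^2$. If moreover $m$ is an integer nearest to $\E Y$, then $|m-\E Y|\le|Y-\E Y|$ pointwise, and so
\begin{equation}\label{eq:nearest}
 \norm{Y-m}^2=\sigma(Y)^2+(m-\E Y)^2\le2\sigma(Y)^2.
\end{equation}

The \emph{$1$-skeleton} of $X$ is the weighted graph whose random edge is $(v_1,v_2)$. It is a (two-sided) \emph{$\lambda$-expander} if all non-trivial eigenvalues of its random walk lie in $[-\lambda,\lambda]$. Equivalently,
\begin{equation}\label{eq:expander}
 \Bigl|\E\bigl[\overline{a(v_1)}\,a(v_2)\bigr]-|\E a|^2\Bigr|\le\lambda\,\sigma(a)^2
 \qquad\text{for all } a\colon X(0)\to\CC.
\end{equation}
The first expectation is real, by symmetry. The \emph{link graph} of a face $r$ of size $j<d$ has random edge $(v_{j+1},v_{j+2})$, conditioned on $\{v_1,\dots,v_j\}=r$. The complex is a \emph{$\lambda$-two-sided link expander} if all its link graphs are $\lambda$-expanders.

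Until the end of Section~\ref{sec:boolean}, $X$ and $k$ are as in Theorem~\ref{thm:main}. We put
\[
 n=k+1,\qquad La(s)=\sum_{v\in s}a(v)\quad\text{for } s\in X(k).
\]
The variance of $La$ is a sum of $n$ variances and $nk$ covariances. By~\eqref{eq:expander}, each covariance is at most $\sigma(a)^2/(3k)$ in absolute value. Hence
\begin{equation}\label{eq:variance}
 \tfrac23\,n\,\sigma(a)^2\le\sigma(La)^2\le\tfrac43\,n\,\sigma(a)^2.
\end{equation}

\section{Nearly integer degree 1 functions}\label{sec:integer}

In this section we round the coefficients to integers. The key is the following lemma: if a product of unit complex numbers over a random face is nearly constant, then each factor has variance smaller by a factor of order~$n$.

\begin{lemma}\label{lem:swap}
Let $z\colon X(0)\to\CC$ satisfy $|z|\equiv1$, and let $Z=z(v_1)\cdots z(v_n)$. If $\norm{1-Z}\le\delta\le\frac12$ then $\sigma(z)^2\le48\delta^2/n$.
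\end{lemma}

\begin{proof}
Since $2n\le d+1$, we may define
\[
 A=\frac1n\sum_{i=1}^{n}z(v_i),\qquad B=\frac1n\sum_{j=n+1}^{2n}z(v_j),\qquad W=1-\overline AB.
\]
We claim that
\begin{equation}\label{eq:W}
 \E[ZW]=0,\qquad \E W\ge\tfrac23\,\sigma(z)^2,\qquad \sigma(W)\le\frac{4\sigma(z)}{\sqrt{3n}}.
\end{equation}
For $i\le n<j$, the variable $Z\,\overline{z(v_i)}\,z(v_j)$ is again a product of $z$ over $n$ distinct positions, so its expectation is $\E Z$. Averaging over $i$ and $j$ gives the first assertion. The second follows from~\eqref{eq:expander}, since $\E W=1-\E[\overline{z(v_1)}z(v_2)]$ and $1-|\E z|^2=\sigma(z)^2$. For the third, $|A|,|B|\le1$ implies
\[
 |\overline AB-\E\overline A\cdot\E B|\le|A-\E A|+|B-\E B|.
\]
Thus $\sigma(W)\le\sigma(A)+\sigma(B)$, and each term is at most $2\sigma(z)/\sqrt{3n}$ by~\eqref{eq:variance}.

Now Cauchy--Schwarz gives
\[
 \E W=\E[(1-Z)W]\le\delta\norm W\le\tfrac12\E W+\delta\,\sigma(W).
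\]
Hence $\frac23\sigma(z)^2\le\E W\le2\delta\,\sigma(W)\le8\delta\,\sigma(z)/\sqrt{3n}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:integer}
Suppose that $F\colon X(k)\to\Z$ and $a\colon X(0)\to\R$ satisfy $\norm{F-La}^2\le\eps\le\frac1{200}$. Then there are $m\in\Z$ and $b\colon X(0)\to\Z$ such that $\norm{F-m-Lb}^2=O(\eps)$.
\end{proposition}

\begin{proof}
Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $z=e(a)$. Since $F$ is integer-valued, $Z=e(La)=e(La-F)$, and so $\norm{1-Z}\le2\pi\sqrt\eps\le\frac12$. Lemma~\ref{lem:swap} gives $\sigma(z)^2=O(\eps/n)$.

Choose $c\in\R$ with $\E z=|\E z|\,e(c)$, and write $a=c+b+\rho$, where $b$ is integer-valued and $|\rho|\le\frac12$. Then $|z-e(c)|=2|\sin\pi\rho|\ge4|\rho|$, so
\[
 16\norm\rho^2\le\norm{z-e(c)}^2=2-2|\E z|\le2-2|\E z|^2=2\sigma(z)^2=O(\eps/n).
\]
By~\eqref{eq:variance}, $\sigma(L\rho)^2=O(\eps)$. Therefore the integer-valued function $F-Lb=(F-La)+nc+L\rho$ has variance $O(\eps)$, and~\eqref{eq:nearest} supplies $m$.
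\end{proof}

\section{Nearly Boolean degree 1 functions}\label{sec:boolean}

So far we have used only that $F$ is integer-valued. We now use that it is Boolean.

\begin{proposition}\label{prop:boolean}
Let $F\colon X(k)\to\{0,1\}$, and let $G=m+Lb$, where $m\in\Z$ and $b\colon X(0)\to\Z$. If $\norm{F-G}^2\le\eta\le\frac1{400}$, then for some $I\subseteq X(0)$, either $g=L1_I$ or $g=1-L1_I$ satisfies $\norm{F-g}^2=O(\eta)$.
\end{proposition}

\begin{proof}
\textbf{The constant term.}
Subtracting an integer from $b$ and adding $n$ times that integer to $m$ does not change $G$. So by~\eqref{eq:nearest} we may assume that $\norm b^2\le2\sigma(b)^2$. Since $\sigma(G)\le\sigma(F)+\sqrt\eta\le0.55$, the union bound and~\eqref{eq:variance} give
\[
 \Pr[G\ne m]\le n\norm b^2\le2n\,\sigma(b)^2\le3\sigma(G)^2<0.91.
\]
Also $\Pr[G\ne F]\le\eta$. Hence $F=G=m$ on some face, which shows that $m\in\{0,1\}$. If $m=1$, we replace $F,G,b$ by $1-F,1-G,-b$. We may therefore assume that $G=Lb$.

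\medskip\noindent\textbf{The coefficients.}
Let $P(x)=x(x-1)$. For $1\le j\le2n$, expanding the product gives
\begin{equation}\label{eq:qj}
 q_j:=\E P\bigl(b(v_1)+\dots+b(v_j)\bigr)=j\E P(b)+j(j-1)\E[b(v_1)b(v_2)].
\end{equation}
Considering separately $x\le-1$, $x\in\{0,1\}$ and $x\ge2$, we see that
\begin{equation}\label{eq:P}
 0\le P(x)\le2(x-y)^2\qquad\text{for all } x\in\Z \text{ and } y\in\{0,1\}.
\end{equation}
Thus $q_n\le2\eta$ and $q_{2n}\ge0$. Eliminating $\E[b(v_1)b(v_2)]$ between the cases $j=n$ and $j=2n$ of~\eqref{eq:qj},
\[
 n\E P(b)=\frac{2n-1}{n}\,q_n-\frac{n-1}{2n}\,q_{2n}\le4\eta.
\]

Let $I=\{v:b(v)\ge1\}$ and $h=b-1_I$. Then $|h|\le h^2\le P(b)$ pointwise, so~\eqref{eq:variance} gives
\[
 \norm{G-L1_I}^2=\sigma(Lh)^2+(n\E h)^2\le\tfrac43\cdot4\eta+(4\eta)^2=O(\eta).
\]
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
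If $\eps$ is below a suitable absolute constant, apply Proposition~\ref{prop:integer} and then Proposition~\ref{prop:boolean}. Otherwise take $I=\emptyset$ and $g=0$, for which $\norm{F-g}^2\le1=O(\eps)$. In both cases $F-g$ is integer-valued, so $\Pr[F\ne g]\le\norm{F-g}^2$.
\end{proof}

\begin{remark}
The set $I$ is nearly independent in the $1$-skeleton. Indeed, $P(1-x)=P(x)$, so~\eqref{eq:qj} with $b=1_I$ and~\eqref{eq:P} give
\[
 nk\Pr[v_1,v_2\in I]=\E P(g)\le2\norm{F-g}^2=O(\eps).
\]
The complete complex on $N\ge3k+1$ vertices satisfies our hypotheses, and there this bound becomes $|I|\le\max(1,O(\sqrt\eps\,N/k))$. In this range we thus recover the slice theorem of Filmus~\cite{Filmus16}.
\end{remark}

\section{Functions on the top faces}\label{sec:top}

The introduction of~\cite{DDFH} states the FKN theorem informally for functions on the top faces of a $\gamma$-HDX, with no restriction on the coefficients of $g$ and no explicit range of~$\gamma$. In this section we prove that version for $\gamma\le1/(3d^2)$, which covers the range of~\cite[Corollary~8.4]{DDFH}.

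We first recall the definition. The operator $U$ maps functions on $X(i)$ to functions on $X(i+1)$ by averaging over subfaces, and $D$ is its adjoint. The walk $UD$ on $X(i)$ deletes a uniformly random vertex and then adds a vertex according to the conditional distribution. The walk $M_i^+$ first adds a vertex and then deletes a uniformly random \emph{old} vertex. The complex is a \emph{$\gamma$-HDX} if $\Gamma_i:=M_i^+-UD$ has norm at most $\gamma$ for all $0\le i<d$. The case $i=0$ says that the $1$-skeleton is a $\gamma$-expander.

\begin{theorem}\label{thm:top}
Let $X$ be a $\gamma$-HDX of dimension $k\ge1$, where $\gamma\le1/(3k^2)$. If $F\colon X(k)\to\{0,1\}$ satisfies $\norm{F-f}^2\le\eps$ for some $f$ of degree~$1$, then $\Pr[F\ne g]=O(\eps)$ for some integer-valued $g$ of degree~$1$. The hidden constant is absolute.
\end{theorem}

\begin{proof}
We may assume that $\eps\le\frac1{200}$, and then it suffices to prove Proposition~\ref{prop:integer} for $X$. Section~\ref{sec:integer} used faces above $X(k)$ only to construct a variable $W$ satisfying~\eqref{eq:W}, so we give another construction.

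Let $w=z-\E z$. For a face $r$ of size $j\le k$, let $w_j(r)=\E[w(v_{j+1})\mid\{v_1,\dots,v_j\}=r]$, so that $w_0=0$. For $1\le j\le k$, regard $Lw$ as a function on $X(j-1)$. The descriptions of the two walks give
\[
 M^+_{j-1}Lw=(1-\tfrac1j)Lw+w_j,\qquad UD\,Lw=(1-\tfrac1j)Lw+Uw_{j-1}.
\]
Hence $\norm{w_j}\le\norm{w_{j-1}}+\gamma\norm{Lw}$, where $\norm{Lw}^2\le\frac43k\,\sigma(z)^2$ as in~\eqref{eq:variance}. Summing over $j$, we get $\norm{w_k}\le2\sigma(z)/\sqrt{27k}$.

With $s=\{v_1,\dots,v_n\}$, define
\[
 B_i=\E z+w_k(s\setminus\{v_i\}),\qquad W=1-\frac1n\sum_{i=1}^n\overline{z(v_i)}\,B_i.
\]
Here $B_i$ is the conditional expectation of $z(v_i)$ given the other $k$ vertices. Since $Z\,\overline{z(v_i)}$ depends only on those vertices, $\E[Z\,\overline{z(v_i)}B_i]=\E Z$, and so $\E[ZW]=0$. Next,
\[
 \E W=1-\norm{B_1}^2=\sigma(z)^2-\norm{w_k}^2\ge\tfrac23\,\sigma(z)^2.
\]
Finally, with $A$ as before, $\norm{W-(1-\overline A\E z)}\le\norm{w_k}$, and so $\sigma(W)\le\sigma(A)+\norm{w_k}\le4\sigma(z)/\sqrt{3n}$.
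\end{proof}

\appendix
\section{The equivalence and decomposition theorems}\label{sec:other}

The other two theorems in the introduction of~\cite{DDFH} played no role above. The proofs below are condensed forms of the arguments there, which build on Garland's localization~\cite{Garland} and Stanley's commutation relation~\cite{Stanley}. All functions in this appendix are real.

\begin{theorem}[{cf.~\cite[Theorem~1.2]{DDFH}}]
Every $\gamma$-two-sided link expander is a $\gamma$-HDX. Every $d$-dimensional $\gamma$-HDX is a $2d\gamma$-two-sided link expander.
\end{theorem}

\begin{proof}
Let $f$ be a function on $X(i)$, where $0\le i<d$. For $r\in X(i-1)$, let $Q_r(f)$ be the covariance of $f(r\cup\{u\})$ and $f(r\cup\{v\})$ over a random edge $(u,v)$ of the link graph of $r$, and let $N_r(f)=\E[f(r\cup\{u\})^2]$. The operator $\Gamma_i$ is self-adjoint, and the descriptions of the two walks give $\iprod{\Gamma_if,f}=\E_rQ_r(f)$. In a $\gamma$-two-sided link expander $|Q_r(f)|\le\gamma N_r(f)$, and averaging over $r$ proves the first statement.

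For the second, fix $t\in X(i-1)$, and let $f$ be supported on faces containing $t$. For $s\in X(i)$ let $f_s=f1_{\{s\}}$. Link graphs have no loops, so $Q_r(f_s)\le0$ for all $r$ and $s$. If $r\ne t$, then at most one $i$-face contains both $r$ and $t$, so $Q_r(f)=\sum_sQ_r(f_s)$. Therefore
\[
 0\ge\sum_{r\ne t}\Pi_{i-1}(r)Q_r(f)\ge\sum_s\iprod{\Gamma_if_s,f_s}\ge-\gamma\norm f^2.
\]
Subtracting this sum from $\iprod{\Gamma_if,f}$ gives $\Pi_{i-1}(t)|Q_t(f)|\le2\gamma\norm f^2=2\gamma(i+1)\Pi_{i-1}(t)N_t(f)$. So the link graph of $t$ is a $2(i+1)\gamma$-expander.
\end{proof}

A complex is \emph{proper} if $U$ is injective on every level below the top. We set $D=0$ on $X(-1)=\{\emptyset\}$.

\begin{theorem}[{\cite[Theorem~1.3]{DDFH}}]
If $X$ is proper then every function $f$ on $X(\ell)$ can be written uniquely as $f_{-1}+\dots+f_\ell$, where $f_i=U^{\ell-i}h_i$ for a function $h_i$ on $X(i)$ with $Dh_i=0$. A $d$-dimensional $\gamma$-HDX with $\gamma<\frac1{d+1}$ is proper, and satisfies the following, with constants depending only on $d$.
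\begin{enumerate}
\item $|\iprod{f_i,f_j}|=O(\gamma)\norm{f_i}\norm{f_j}$ for $i\ne j$, and $\norm f^2=(1\pm O(\gamma))\sum_i\norm{f_i}^2$.
\item If $\ell<d$ and $\mu_i=1-\frac{i+1}{\ell+2}$, then $\norm{DUf_i-\mu_if_i}=O(\gamma)\norm{f_i}$, and $\iprod{DUf,f}=(1\pm O(\gamma))\sum_i\mu_i\norm{f_i}^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space of functions on $X(\ell)$ is $\ker D\oplus\operatorname{im}U$. When $U$ is injective, induction on $\ell$ gives existence and uniqueness.

On $X(\ell)$ put $S_\ell=(\ell+1)UD$ and, for $\ell<d$, $T_\ell=(\ell+2)DU$. The walk $DU$ stays put with probability $\frac1{\ell+2}$ and otherwise follows $M_\ell^+$. So, with $\Gamma_{-1}=0$,
\[
 T_\ell=\Id+S_\ell+(\ell+1)\Gamma_\ell,\qquad S_{\ell+1}U=UT_\ell.
\]
Since $S_\ell\succeq0$, we have $T_\ell\succeq(1-d\gamma)\Id$. Hence $\norm g/(d+1)\le\norm{Ug}\le\norm g$ for all $g$, and $X$ is proper.

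Say that $g$ has approximate eigenvalue $\mu$ for $S$ if $\norm{Sg-\mu g}=O(\gamma)\norm g$. If $g$ has approximate eigenvalue $\mu$ for $S_\ell$, then the two identities show that $g$ has approximate eigenvalue $\mu+1$ for $T_\ell$, and that so does $Ug$ for $S_{\ell+1}$. Starting from $S_ih_i=0$, we find that $f_i$ has approximate eigenvalue $\ell-i$ for $S_\ell$, and $\ell-i+1=(\ell+2)\mu_i$ for $T_\ell$. The latter is the first estimate of item~2. The former, together with $\iprod{S_\ell f_i,f_j}=\iprod{f_i,S_\ell f_j}$, gives the first estimate of item~1. The remaining two follow by expanding $f=\sum_if_i$, using $\mu_i\ge\frac1{d+1}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BHKL}
M.~Bafna, M.~Hopkins, T.~Kaufman and S.~Lovett.
Hypercontractivity on high dimensional expanders.
In \emph{Proc.\ 54th STOC}, 2022. arXiv:2111.09444.

\bibitem{DL}
M.~Deza and M.~Laurent.
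\emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem{DD}
Y.~Dikstein and I.~Dinur.
Agreement testing theorems on layered set systems.
In \emph{Proc.\ 60th FOCS}, 2019.

\bibitem{DDFH}
Y.~Dikstein, I.~Dinur, Y.~Filmus and P.~Harsha.
Boolean function analysis on high-dimensional expanders.
arXiv:1804.08155. Preliminary version in \emph{Proc.\ RANDOM}, 2018.

\bibitem{DFH}
I.~Dinur, Y.~Filmus and P.~Harsha.
Sparse juntas on the biased hypercube.
\emph{TheoretiCS}, 2024, article~18. Preliminary version in \emph{Proc.\ SODA}, 2019. arXiv:1711.09428.

\bibitem{DK}
I.~Dinur and T.~Kaufman.
High dimensional expanders imply agreement expanders.
In \emph{Proc.\ 58th FOCS}, 2017.

\bibitem{Filmus16}
Y.~Filmus.
Friedgut--Kalai--Naor theorem for slices of the Boolean cube.
\emph{Chicago J.\ Theoret.\ Comput.\ Sci.}, 2016. arXiv:1410.7834.

\bibitem{Filmus21}
Y.~Filmus.
Boolean functions on $S_n$ which are nearly linear.
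\emph{Discrete Analysis}, 2021:25. arXiv:2107.07833.

\bibitem{FLM}
Y.~Filmus, A.~Li and D.~Minzer.
An FKN theorem for the binary Grassmann scheme.
arXiv:2608.11320, 2026.

\bibitem{FKN}
E.~Friedgut, G.~Kalai and A.~Naor.
Boolean functions whose Fourier transform is concentrated on the first two levels.
\emph{Adv.\ Appl.\ Math.}, 29:427--437, 2002.

\bibitem{Garland}
H.~Garland.
$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups.
\emph{Ann.\ of Math.}, 97:375--423, 1973.

\bibitem{GLL}
T.~Gur, N.~Lifshitz and S.~Liu.
Hypercontractivity on high dimensional expanders.
In \emph{Proc.\ 54th STOC}, 2022. arXiv:2111.09375.

\bibitem{Hopkins}
M.~Hopkins.
Toward a KKL theorem for any HDX.
arXiv:2606.29449, 2026.

\bibitem{JOW}
J.~Jendrej, K.~Oleszkiewicz and J.~O.~Wojtaszczyk.
On some extensions of the FKN theorem.
\emph{Theory of Computing}, 11(18):445--469, 2015.

\bibitem{KP}
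T.~Kaufman and H.~T.~Pham.
Exact agreement expansion up to the top via non-polarity.
arXiv:2611.03261, 2026.

\bibitem{Stanley}
R.~P.~Stanley.
Differential posets.
\emph{J.\ Amer.\ Math.\ Soc.}, 1:919--961, 1988.

\bibitem{Stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
Institute of Mathematical Statistics, 1986.

\end{thebibliography}
}
\end{document}
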